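\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,palatino}
\usepackage{hyperref}

\newcommand{\ND}{\ensuremath{\mathrm{ND}(1)}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\PP}{\mathbb P}
\newcommand{\I}{\mathcal I}
\newcommand{\OO}{\mathcal O}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Remk}[Thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Hyperplane sections and tailing Betti numbers]{Hyperplane sections and tailing Betti numbers of 3-regular projective schemes: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ahn and Han proved two results on projective schemes whose general linear sections are nondegenerate. The linear strand of the resolution vanishes beyond the codimension, and in the 3-regular case the `tailing' Betti numbers are binomial sums of the linear normalities of those sections. Their proof rests on the structure of generic initial ideals. We obtain both results from one exact sequence of Tor and one induction on the dimension. The argument is valid in every characteristic. We also show by an example that the formulae fail if the hypothesis on linear sections is dropped.
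\end{abstract}

\keywords{graded Betti numbers, Koszul homology, linear normality, 3-regular scheme}
\subjclass[2020]{Primary: 14N05; Secondary: 13D02}
\maketitle
\tableofcontents

\section{Introduction}\label{sec_intro}

Let $k$ be an algebraically closed field of any characteristic, and let $X\subset\PP^n_k$ be a nonempty closed subscheme of codimension $e$, with saturated ideal $I_X\subset R=k[x_0,\ldots,x_n]$. Its graded Betti numbers are $\beta_{i,j}(R/I_X)=\dim_k\Tor_i^R(R/I_X,k)_{i+j}$. The scheme $X$ is \emph{nondegenerate} if $I_X$ contains no nonzero linear form, and \emph{$3$-regular} if
\[H^j(\I_{X/\PP^n}(3-j))=0\quad\text{for all $j\ge1$.}\]

When both conditions hold, all nonzero Betti numbers other than $\beta_{0,0}$ lie in the rows $j=1$ and $j=2$. The length of the row $j=1$ is the subject of Green's $K_{p,1}$-theorem \cite[section 3.c]{G}, which Nagel and Pitteloud extended to certain non-reduced schemes \cite{NP}. The end of the row $j=2$, consisting of the \emph{tailing Betti numbers} $\beta_{e,2},\ldots,\beta_{n,2}$, was determined by Ahn and Han \cite{AH}. The aim of this paper is to give a short proof of their main theorem.

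\smallskip
{\bf $\mathbf{ND(1)}$ property\quad} The theorem requires nondegeneracy to survive general linear sections.

\begin{Def}[{\cite[definition 1.1]{AH}}]
The scheme $X$ has the \emph{$\ND$ property} if, for each $e\le\alpha\le n$, a general linear subspace $\Lambda^\alpha\subset\PP^n$ of dimension $\alpha$ satisfies $H^0(\I_{X\cap\Lambda^\alpha/\Lambda^\alpha}(1))=0$.
\end{Def}

The case $\alpha=n$ says that $X$ is nondegenerate. Nondegenerate varieties have the $\ND$ property, and so do many reducible or non-reduced schemes (see \cite[example 1.2]{AH}).

\smallskip
{\bf Main result\quad} In characteristic zero, the following is \cite[theorem 1.3]{AH}.

\begin{Thm}\label{main}
Let $X\subset\PP^n$ be a closed subscheme of codimension $e$ with the $\ND$ property.
\begin{itemize}
\item[(a)] ($K_{p,1}$-theorem) For every $i>e$, we have $\beta_{i,1}(R/I_X)=0$.
\item[(b)] (Tailing Betti numbers) If $X$ is $3$-regular, then for every $i\ge e$
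\begin{equation}\label{formula}
\beta_{i,2}(R/I_X)=\sum_{\alpha=i}^n\binom{\alpha}{i}\,h^1(\I_{X\cap\Lambda^\alpha/\Lambda^\alpha}(1)),
\end{equation}
with $\Lambda^\alpha$ a general linear subspace of dimension $\alpha$.
\end{itemize}
\end{Thm}

The only earlier proof of the whole theorem that we know is the one in \cite{AH}. It passes to the reverse lexicographic generic initial ideal and uses Borel fixedness, the theorems of Bayer and Stillman, the Eliahou--Kervaire resolution and the cancellation principle. It then compares the monomial generators for $X$ with those for a hyperplane section (\cite[propositions 3.7 and 3.10]{AH}), and arrives at a recursion for $\beta_{i,2}$.

We reach the same recursion without any of these steps. Modulo a general linear form, the coordinate ring of $X$ maps onto that of the hyperplane section. If $\dim X>0$ and the hypotheses of (b) hold, the kernel is the vector space $H^1(\I_{X/\PP^n}(1))$, placed in degree $2$. In the long exact sequence of Tor, the only term that can disturb the recursion lies in the linear strand of the section. The vanishing of that one term therefore gives both (a) and (b) for $X$. A truncation lets the same sequence treat finite schemes, so the start of the induction needs no separate tool such as local duality.

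The exact sequence is a standard device. Restricting Koszul homology to a hyperplane goes back to Green's Lefschetz theorem \cite[section 3.b]{G}, and Brodmann and Schenzel used hyperplane sections to study the Betti numbers of curves that are not arithmetically Cohen--Macaulay \cite{BS}. Ha, Kwon, Lee and Park use the sequence for the first nontrivial strand, and the injection that yields (a) appears in \cite[lemma 3.2]{HKLP}. We claim no novelty for that step. Our contribution is to show that the next terms of the sequence already prove (b). Binomial sums like \eqref{formula} also occur as upper bounds for Betti numbers in the work of Conca, Herzog and Hibi \cite[section 1]{CHH} and of Murai and Singla \cite[section 1]{MS}. There, equality depends on the vanishing of a family of maps on partial Koszul homology. We use none of these results.

Section \ref{sec_koszul} fixes notation and recalls three elementary facts on Tor. Section \ref{sec_hyp} compares a scheme with one hyperplane section. Section \ref{sec_main} contains the induction, followed by a variant in higher degree and an example.

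\section{Koszul homology: A brief review}\label{sec_koszul}

{\bf Convention\quad} The following notation is used throughout.
\begin{itemize}
\item (Betti numbers) For a graded module $M$ over a standard graded polynomial ring $S$, we put $K^S_{i,j}(M)=\Tor^S_i(M,k)_{i+j}$ and $\beta^S_{i,j}(M)=\dim_kK^S_{i,j}(M)$. The ring is omitted when it is clear.
\item (Linear normality) We write $h^j$ for $\dim_kH^j$, and $\I_X$ for $\I_{X/\PP^n}$. For $e\le\alpha\le n$, we let $h_\alpha(X)$ be the value of $h^1(\I_{X\cap\Lambda^\alpha/\Lambda^\alpha}(1))$ for general $\Lambda^\alpha$, that is, on a dense open subset of the Grassmannian. Thus $h_n(X)=h^1(\I_X(1))$.
\end{itemize}

\begin{Lem}\label{koszul}
Let $S$ be a polynomial ring in $n$ variables and $M$ a graded $S$-module.
\begin{itemize}
\item[(a)] If $M_j=0$ or $i>n$, then $K^S_{i,j}(M)=0$.
\item[(b)] If $M_{j-1}=M_{j+1}=0$, then $K^S_{i,j}(M)\cong\bigwedge^iS_1\otimes M_j$.
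\item[(c)] If $S=R/(x)$ for a linear form $x$ which is a nonzerodivisor on a graded $R$-module $A$, then $K^R_{i,j}(A)\cong K^S_{i,j}(A/xA)$.
\end{itemize}
\end{Lem}

\begin{proof}
Resolving $k$ by the Koszul complex identifies $K^S_{i,j}(M)$ with the homology of
\[\textstyle\bigwedge^{i+1}S_1\otimes M_{j-1}\longrightarrow\bigwedge^{i}S_1\otimes M_{j}\longrightarrow\bigwedge^{i-1}S_1\otimes M_{j+1}.\]
This gives (a) and (b). In (c) we have $\Tor^R_p(A,S)=0$ for $p>0$, so a graded free resolution of $A$ over $R$ reduces modulo $x$ to one of $A/xA$ over $S$. The two resolutions agree after tensoring with $k$.
\end{proof}

\section{Betti numbers of a hyperplane section}\label{sec_hyp}

Let $H=\{x=0\}$ be a hyperplane containing no associated point of $X$, and let $Y=X\cap H$, which may be empty. Put
\[A=R/I_X,\qquad S=R/(x),\qquad J=\bigoplus_{m\ge2}H^0(\I_{Y/H}(m))\subset S,\qquad B=S/J.\]
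The sum starts in degree $2$. Hence $B$ is the coordinate ring of $Y$ if $Y$ is nondegenerate in $H$, and $B=S/S_{\ge2}$ if $Y$ is empty.

Multiplication by $x$ is injective on $\OO_X$, and so also on $A\subset\bigoplus_mH^0(\OO_X(m))$. In particular we have the usual restriction sequence
\begin{equation}\label{restr}
0\longrightarrow\I_X(-1)\stackrel{x}{\longrightarrow}\I_X\longrightarrow\I_{Y/H}\longrightarrow0.
\end{equation}

\begin{Prop}\label{step}
Let $X$ be nondegenerate, and let $i\ge0$ be such that $\beta^S_{i+1,1}(B)=0$.
\begin{itemize}
\item[(a)] We have $\beta^R_{i+1,1}(A)=0$.
\item[(b)] If $H^1(\I_X(2))=0$, then $\displaystyle\beta^R_{i,2}(A)=\beta^S_{i,2}(B)+\binom ni h^1(\I_X(1))$.
\end{itemize}
\end{Prop}

\begin{proof}
Since $X$ is nondegenerate, the image $\bar I$ of $I_X$ in $S$ lies in $J$. With $N=J/\bar I$, we get an exact sequence of graded $S$-modules
\[0\longrightarrow N\longrightarrow A/xA\longrightarrow B\longrightarrow0.\]
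Take its long exact sequence of Tor in degree $i+2$. As $N_1=0$, we have $K^S_{i+1,1}(N)=0$. By Lemma \ref{koszul} (c), the sequence therefore reads
\begin{equation}\label{les}
\begin{split}
0\to K^R_{i+1,1}(A)&\to K^S_{i+1,1}(B)\\
&\to K^S_{i,2}(N)\to K^R_{i,2}(A)\to K^S_{i,2}(B)\to K^S_{i-1,3}(N).
\end{split}
\end{equation}
The term $K^S_{i+1,1}(B)$ is zero by hypothesis, and (a) follows.

For $m\ge2$, the space $N_m$ is the cokernel of $H^0(\I_X(m))\to H^0(\I_{Y/H}(m))$. So \eqref{restr} gives
\[N_m\cong\ker\big(H^1(\I_X(m-1))\longrightarrow H^1(\I_X(m))\big).\]
If $H^1(\I_X(2))=0$, it follows that $N_2\cong H^1(\I_X(1))$ and $N_3=0$. By Lemma \ref{koszul} (a) and (b), $K^S_{i-1,3}(N)=0$ and $K^S_{i,2}(N)\cong\bigwedge^iS_1\otimes N_2$. The second line of \eqref{les} becomes
\[\textstyle0\longrightarrow\bigwedge^iS_1\otimes H^1(\I_X(1))\longrightarrow K^R_{i,2}(A)\longrightarrow K^S_{i,2}(B)\longrightarrow0.\]
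Since $\dim_kS_1=n$, this proves (b).
\end{proof}

\section{$\ND$ property and tailing Betti numbers}\label{sec_main}

\begin{proof}[Proof of Theorem \ref{main}]
If $e=0$, then $X=\PP^n$ and all the numbers involved are zero. Assume $e\ge1$, fix $i\ge e$, and argue by induction on $\dim X$. Choose a general hyperplane $H$ and keep the notation of section \ref{sec_hyp}. Recall that $X$ is nondegenerate, and that $H^1(\I_X(2))=0$ if $X$ is $3$-regular. By Proposition \ref{step}, it suffices to show that
\begin{equation}\label{goal}
\beta^S_{i+1,1}(B)=0\qquad\text{and, if $X$ is $3$-regular,}\qquad\beta^S_{i,2}(B)=\sum_{\alpha=i}^{n-1}\binom\alpha i h_\alpha(X).
\end{equation}

Suppose $\dim X=0$. Then $i\ge e=n$, so the sum is empty. Also $Y=\emptyset$, so $B_2=0$. Both Betti numbers in \eqref{goal} vanish by Lemma \ref{koszul} (a).

Suppose $\dim X>0$, so that $Y$ has codimension $e$ in $H$. For $e\le\alpha\le n-1$, a general $\Lambda^\alpha$ in a general $H$ is general in $\PP^n$, because the variety of pairs $\Lambda^\alpha\subset H$ is irreducible and maps onto both factors. Hence $Y$ has the $\ND$ property and $h_\alpha(Y)=h_\alpha(X)$ for these $\alpha$. In particular, $B$ is the coordinate ring of $Y$. If $X$ is $3$-regular then so is $Y$, since \eqref{restr} gives exact sequences
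\[H^j(\I_X(3-j))\longrightarrow H^j(\I_{Y/H}(3-j))\longrightarrow H^{j+1}(\I_X(2-j)).\]
Thus \eqref{goal} is the induction hypothesis applied to $Y$.
\end{proof}

The proof is now complete. We close with two comments on the hypotheses.

\begin{Remk}[Higher degrees]
Let $\ell\ge1$. Following Ahn, Han and Kwak \cite{AHK}, say that $X$ satisfies $\mathrm{ND}(\ell)$ if $H^0(\I_{X\cap\Lambda^\alpha/\Lambda^\alpha}(\ell))=0$ for general $\Lambda^\alpha$, for each $e\le\alpha\le n$. For such $X$, start the sum defining $J$ in degree $\ell+1$, and take the sequence of Tor in degree $i+\ell+1$. Then $N_\ell=0$, and the same induction gives $\beta_{i,\ell}(R/I_X)=0$ for $i>e$, which is part of \cite[theorem 1.1]{AHK}. If $X$ is also $(\ell+2)$-regular, then $N_{\ell+1}\cong H^1(\I_X(\ell))$ and $N_{\ell+2}=0$, and the induction gives
\[\beta_{i,\ell+1}(R/I_X)=\sum_{\alpha=i}^n\binom\alpha i\,h^1(\I_{X\cap\Lambda^\alpha/\Lambda^\alpha}(\ell))\qquad\text{for all $i\ge e$.}\]
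\end{Remk}

In \cite[remark 3.5]{AH} the possibility is raised that \eqref{formula} holds without the $\ND$ property. The next example rules this out.

\begin{Ex}[A double line]
In $R=k[x_0,x_1,x_2,x_3]$, let $P=(x_0,x_1)$, $f=x_0x_2^2-x_1x_3^2$ and $I=P^2+(f)$. Since $P^2$ is $P$-primary and $f\in P\setminus P^2$, we have $(P^2:f)=P$. So the sequence
\[0\longrightarrow(R/P)(-3)\stackrel{f}{\longrightarrow}R/P^2\longrightarrow R/I\longrightarrow0\]
is exact. The mapping cone gives the resolution
\[0\to R(-5)\to R(-3)^2\oplus R(-4)^2\to R(-2)^3\oplus R(-3)\to R\to R/I\to0,\]
which is minimal because the comparison maps have entries of positive degree. Hence $I$ is the saturated ideal of a nondegenerate $3$-regular scheme $X\subset\PP^3$ with $e=2$, $\beta_{2,2}=2$ and $\beta_{3,2}=1$. The formulae \eqref{formula} would give $h_3(X)=1$ and then $\beta_{2,2}=h_2(X)+3h_3(X)\ge3$, which is false. Here a general plane section has length two and so lies on a line.
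\end{Ex}

\end{document}
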